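# Curved Dirichlet Boundary State in a Linear Dilaton Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat Dirichlet condition along the gradient of a linear dilaton is not conformally invariant, and the known remedy for a single scalar spreads the brane over a half-line. We keep the Dirichlet constraint and bend the brane into the hairpin of Lukyanov, Vitchev and Zamolodchikov, whose exact boundary state has so far been a proposal. For every background charge $Q>0$ we construct this state as a limit of finite dimensional integrals, with positive weight, over loops lying on the hairpin. We prove that the limit preserves the Virasoro algebra and the hairpin W-algebra at every oscillator level. We also derive its disk amplitude and show that it becomes the ordinary Dirichlet state as $Q\to0$.

&nbsp;

A D-brane [1] defines a string background because the Dirichlet condition is conformally invariant. This fails in the presence of a linear dilaton, which describes the weakly coupled region of two dimensional string theory, of the two dimensional black hole and of fivebrane throats. The scalar along the dilaton gradient is shifted by conformal maps, so it cannot be held fixed on the boundary [2]. Li [3] recovered conformal invariance, at a formal level, by integrating over the boundary values of this scalar with a suitable wave function. The exact version of that state is the free field limit of the FZZT brane [4], which has since been constructed rigorously for $c>25$ [5]. It fills a half-line, so the Dirichlet constraint is lost. The localized ZZ brane [6] requires a Liouville potential in the bulk.

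Given a second scalar, one can try to keep the constraint and bend the brane instead. This leads to the hairpin of Lukyanov, Vitchev and Zamolodchikov [7]. They proposed that its boundary state is a superposition of Ishibashi states of a certain W-algebra, and inferred the coefficient from consistency requirements and limiting cases. A dual description by boundary screening operators followed in [8]. To our knowledge, neither the state nor its symmetry has been derived nonperturbatively from the constrained functional integral. We give such a derivation here, for all values of the background charge.

Our tools come from random matrix theory. We use the coordinates of Killip and Nenciu [9] and the interlacing density of Forrester and Rains [10]. We also use the infinite sequence of these coordinates, which Chhaibi and Najnudel [11] related to a single Gaussian field. The new observations are that a pair of the associated polynomials describes a loop on the hairpin, and that the moments of this loop continue the screening integrals to a negative number of screening charges.

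Let $\varphi=(\phi,X)$ be two free scalars, normalized as in [3], with

$$T=-\tfrac12\,\partial\varphi\cdot\partial\varphi+Q\,\partial^2\phi,\qquad L_m=\tfrac12\sum_l :\!\alpha_{m-l}\cdot\alpha_l\!:+\,iQ(m+1)\alpha^\phi_m .\tag{1}$$

Here $[\alpha^a_m,\alpha^b_l]=m\,\delta^{ab}\delta_{m+l,0}$ and $\alpha_0=p=(p_\phi,p_X)$. Antiholomorphic modes carry a tilde. The central charge is $2+12Q^2$. We use the abbreviations

$$\ell=\frac1Q,\qquad n=\frac{\ell^2}{2},\qquad \ell'=\sqrt{\ell^2+4},\qquad s=1-i\ell p_\phi,\qquad \mu=\ell' p_X .\tag{2}$$

The coherent state [12] in which the boundary value has oscillating part $\sum_{k\neq0}\varphi_ke^{ik\theta}$ is

$$|\varphi\rangle=\exp\sum_{k\ge1}\Big(\frac{\alpha_{-k}\cdot\tilde\alpha_{-k}}{k}-i\varphi_{-k}\cdot\alpha_{-k}-i\varphi_k\cdot\tilde\alpha_{-k}\Big)|p\rangle .\tag{3}$$

It is normalized to have vacuum component 1. A measure $\mathcal M$ on boundary values, zero modes included, defines the state

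$$|B,p\rangle=\int d\mathcal M(\varphi)\;e^{(Q-ip_\phi)\phi_0-ip_XX_0}\,|\varphi\rangle .\tag{4}$$

We always understand such states component by component in the oscillator basis. Each component of (3) is a polynomial in the $\varphi_k$. The Dirichlet state comes from a delta function. The Neumann state comes from Gaussian modes with $\langle|\varphi_k|^2\rangle=2/k$, which reverse the sign of the first term in (3).

Conformal invariance means $(L_m-\tilde L_{-m})|B,p\rangle=0$. The lowest component of the equation with $m=1$ is

$$\big\langle\,[(p_\phi+2iQ)\phi_{-1}+p_XX_{-1}]\,\varphi^a_1\big\rangle=2iQ\,\delta^{a\phi}\langle1\rangle,\tag{5}$$

where the brackets denote integration with the weight in (4). A flat wall has $\phi_{\pm1}=0$ and violates (5). The hairpin avoids this by curving back toward $\phi=-\infty$.

We shall obtain more than conformal invariance. Following [7], introduce the chiral vertex operators

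$$S_\pm=e^{a_\pm\cdot\varphi_L},\qquad a_\pm=\tfrac12(\ell,\pm i\ell'),\qquad a_\pm^2=-1,\qquad a_+\cdot a_-=n+1 .\tag{6}$$

They have weight one and shift the momentum by $-ia_\pm$. By a *hairpin current* we mean a quasi-primary differential polynomial $W$ in $\partial\varphi$ that commutes with both charges $\oint S_\pm$ identically in $n$. Its coefficients are to be rational in $\ell,\ell'$ and finite at the value of $n$ considered. The stress tensor is an example. For a current of spin $d$ the gluing condition is

$$\big(W_m-(-1)^d\,\tilde W^\sigma_{-m}\big)|B,p\rangle=0,\tag{7}$$

where $\sigma$ is the reflection $X\to-X$.

We now define the measure. Take an integer cutoff $\Lambda$ and points $\gamma_0,\dots,\gamma_{\Lambda-1}$ in the unit disk. Define polynomials in $z$ by

$$(V,U)=(0,1)\,M_{\Lambda-1}\cdots M_0,\qquad M_j=\begin{pmatrix}z&-\bar\gamma_j\\-\gamma_jz&1\end{pmatrix}.\tag{8}$$

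Put $A^\lambda=U+\lambda V$ for $|\lambda|=1$, and $A=A^1$. Right multiplication by one matrix acts as

$$U\to U-\bar\gamma V,\qquad V\to z(V-\gamma U).\tag{9}$$

By induction, $U(0)=1$ and $V(0)=0$. Also $|U|^2-|V|^2\ge\prod_j(1-|\gamma_j|^2)$ in the closed disk, with equality on the circle. So $A^\lambda$ has no zeros there, and we may write $\log A^\lambda=\sum_{k\ge1}A^\lambda_kz^k$.

For $|\xi|<\pi/2$ set $\lambda=-e^{-2i\xi}$, and define two real harmonic functions by

$$\exp\Big(-\frac\phi\ell+\frac{iX}{\ell'}\Big)=\frac{e^{i\xi}\,\bar A\,A^\lambda}{Z\cos\xi},\qquad Z=\Lambda^{1/n}\prod_{j<\Lambda}(1-|\gamma_j|^2).\tag{10}$$

Their modes are

$$\phi_0=\ell\log(Z\cos\xi),\quad X_0=\ell'\xi,\quad \phi_k=-\frac\ell2(A_k+A^\lambda_k),\quad X_k=\frac{i\ell'}2(A_k-A^\lambda_k)\tag{11}$$

for $k>0$, together with the complex conjugates. Since $\mathrm{Re}(e^{i\xi}\bar AA^\lambda)=\cos\xi\,(|U|^2-|V|^2)$, the boundary loop lies exactly on the hairpin

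$$\phi=\ell\log\cos(X/\ell')+2Q\log\Lambda,\qquad |X|<\pi\ell'/2 .\tag{12}$$

The last term matches the shift of $\phi$ under a change of scale. We give these loops the positive measure

$$d\mathcal M_\Lambda=\frac{dX_0}{\cos\xi}\prod_{j<\Lambda}\frac{\beta_j}{\pi}(1-|\gamma_j|^2)^{\beta_j-1}d^2\gamma_j,\qquad \beta_j=n(j+1).\tag{13}$$

This choice is motivated by the strong Szegő identity $\sum_kk|A_k^\lambda|^2=-\sum_j(j+1)\log(1-|\gamma_j|^2)$ [13]. If one ignores the difference between $\ell$ and $\ell'$, it says that $\prod_j(1-|\gamma_j|^2)^{\beta_j}$ is the Boltzmann weight of the free action $\frac12\sum_{k>0}k|\varphi_k|^2$. In the same approximation the first factor of (13) is arc length. The proof will not use these interpretations.

Our claim is the following. *Let $Q>0$ and $\mathrm{Re}\,s>0$, which includes all real momenta. As $\Lambda\to\infty$, the modes (11) converge in probability and every component of the state (4) converges. The limit satisfies (7) for every hairpin current and every $m$.*

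We first remove the cutoff. It is useful to allow the exponents $\beta_j=s+n(j+1)$ with real $s\ge0$, and to write $\mathrm E_s$ for the corresponding average over the $\gamma_j$. Fix $|\lambda|=1$ and $|z|\le r<1$. Let $b_j$ be the ratio of the upper to the lower entry of $M_{j-1}\cdots M_0(\lambda,1)^t$. Then

$$b_0=\lambda,\qquad b_{j+1}=\frac{zb_j-\bar\gamma_j}{1-\gamma_jzb_j},\qquad \log A^\lambda=\sum_{j<\Lambda}\log(1-\gamma_jzb_j).\tag{14}$$

Hence $|b_j|\le1$ and $|b_{j+1}-zb_j|\le2|\gamma_j|/(1-r)$. For integer $q$ we have $\mathrm E_s|\gamma_j|^{2q}=q!/[(\beta_j+1)\cdots(\beta_j+q)]$. It follows that both $\gamma_j$ and $b_j-\lambda z^j$ are $O\big((n(j+1))^{-1/2}\big)$ in every $L^q$ norm. Therefore

$$D_j=\log(1-\gamma_jzb_j)+\lambda\gamma_jz^{j+1}$$

is $O\big(1/(n(j+1))\big)$ in every $L^q$ norm. It is holomorphic in $\gamma_j$ and vanishes at $\gamma_j=0$, so it has mean zero given the earlier $\gamma$'s. By Burkholder's martingale inequality, $\sum_jD_j$ converges in every $L^q$. In the limit

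$$\log A^\lambda=-\lambda\sum_{j\ge0}\gamma_jz^{j+1}+O(1/n),\tag{15}$$

with constants depending only on $q$ and $r$.

By Cauchy's formula the Taylor coefficients converge as well, and their moments converge locally uniformly in $n$. The four entries of $M_{\Lambda-1}\cdots M_0$ are linear combinations of $A^\lambda$ and $b_\Lambda A^\lambda$ with $\lambda=\pm1$. So each of their Taylor coefficients stays bounded in every $L^q$.

Under $\mathrm E_0$ the quantities $-n(j+1)\log(1-|\gamma_j|^2)$ are independent standard exponential variables. Thus $\log Z$ converges almost surely, and

$$\mathrm E_0Z^s=\Lambda^{s/n}\prod_{j=1}^\Lambda\frac{nj}{nj+s}\;\longrightarrow\;\Gamma(1+s/n).\tag{16}$$

All positive moments of $Z$ stay bounded, so $Z^s$ converges in every $L^q$ when $\mathrm{Re}\,s>0$. This proves that the limiting state exists and is holomorphic in $s$ and $\mu$. For real $s$, inserting $Z^s$ turns $\mathrm E_0$ into a multiple of $\mathrm E_s$. For $s>0$ the limit is therefore

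$$|B,p\rangle=\ell'\,\Gamma(1+s/n)\int_{-\pi/2}^{\pi/2}d\xi\,(\cos\xi)^{s-1}e^{-i\mu\xi}\;\mathrm E_s|\varphi\rangle .\tag{17}$$

Next we solve (7) in an unphysical range of parameters. Let $n=-\kappa$ with $\kappa$ large and positive, and let $s=N\kappa$ with $N$ a positive integer. Now $\ell$ and $\ell'$ are imaginary, and it is understood that they are left unconjugated in $\varphi_{-k}$. Put $p'=(-2iQ-p_\phi,\,p_X)$ and

$$|ND\rangle=\exp\sum_{k\ge1}\frac1k\big(-\alpha^\phi_{-k}\tilde\alpha^\phi_{-k}+\alpha^X_{-k}\tilde\alpha^X_{-k}\big)\,|p'\rangle\otimes|p\rangle .\tag{18}$$

This state obeys (7) for every quasi-primary differential polynomial. Indeed, the Fock modules with momenta $(p_\phi,p_X)$ and $(-2iQ-p_\phi,-p_X)$ are contragredient, and under their pairing the transpose of $W_m$ is $(-1)^dW_{-m}$ [14]. The state (18) is the inverse of this pairing, with $\sigma$ applied to one factor.

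In the spirit of [8], act on the holomorphic factor with

$$R=\int_D\;\prod_{j=1}^NS_+(x_j)S_-(y_j)\,dx_j\,dy_j,\qquad x_j=e^{i\theta_j},\quad y_j=e^{i\vartheta_j}.\tag{19}$$

The domain $D$ is $\theta_1<\vartheta_1<\dots<\theta_N<\vartheta_N<\theta_1+2\pi$, modulo a common shift by $2\pi$. The condition $s=N\kappa$ says exactly that $R$ takes momentum $p'$ to $p$.

Normal ordering produces powers of the distances between the points. It also leaves a power of each $x_j$ and $y_j$, with exponent $1+\frac12a_\pm^2-\frac i2a_\pm\cdot(p+p')=\pm\mu/2$. Write

$$\Delta(x)=\prod_{i<j}|x_i-x_j|,\qquad P_k=\sum_j(a_+x_j^k+a_-y_j^k),\qquad \xi=\frac12\sum_j(\vartheta_j-\theta_j)-\frac\pi2 .$$

Up to a nonzero constant, the integrand with respect to $d\theta\,d\vartheta$ is then

$$\Delta(x)\Delta(y)\prod_{i,j}|x_i-y_j|^{\kappa-1}\,e^{-i\mu\xi}\,\exp\Big(-i\sum_{k\ge1}\frac{P_k\cdot\alpha_{-k}}k\Big)\exp\Big(i\sum_{k\ge1}\frac{P_{-k}\cdot\alpha_k}k\Big).\tag{20}$$

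The scalar factor is rotation invariant, so $R$ preserves the level.

For a hairpin current, the expansion of $S_\pm(y)W(z)$ about $z$ has no simple pole. So $[W_m,S_\pm(y)]$ is the $y$-derivative of a finite sum of oscillator descendants of $S_\pm(y)$, multiplied by integer powers of $y$. In matrix elements, such a descendant multiplies the scalar factor of (20) by a rational function whose poles at coincident points have bounded order.

On the boundary of $D$ some $x_i$ meets some $y_j$. Two points of the same kind cannot meet without squeezing a point of the other kind. For large $\kappa$, the factor $\prod|x_i-y_j|^{\kappa-1}$ therefore removes all these poles and all boundary terms. Stokes' theorem gives $[W_m,R]=0$, and so $R|ND\rangle$ satisfies (7).

Acting on (18), the last exponential in (20) has $\alpha_k^\phi$ replaced by $-\tilde\alpha^\phi_{-k}$ and $\alpha_k^X$ by $\tilde\alpha^X_{-k}$. Comparison with (3) shows that the result is $|\varphi\rangle$, with oscillator modes given by (11) for

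$$A=e^{G}\prod_j(1-\bar x_jz),\qquad A^\lambda=e^G\prod_j(1-\bar y_jz).\tag{21}$$

Here $G=\sum_{k\ge1}G_kz^k$ is to be averaged by Wick's rule, the only contraction being $\langle G_k\bar G_k\rangle=1/(nk)$. This average supplies the Neumann sign for $\phi$.

The same state can be written in terms of the matrices (8). Take $\Lambda=N$ and independent $\gamma_j$ with exponents $\beta_j=\kappa(N-1-j)$. The value $\beta_{N-1}=0$ means that the last $\gamma$ is uniform on the unit circle. Note that these exponents are again $s+n(j+1)$. The theorem of Killip and Nenciu [9, Prop. 4.2] states that

$$U+V=\prod_j(1-\bar x_jz),\qquad \frac{U-V}{U+V}=\sum_jw_j\frac{x_j+z}{x_j-z},\tag{22}$$

where the points $x_j$ on the circle and the positive weights $w_j$, with $\sum w_j=1$, have joint density proportional to $\Delta(x)^{2\kappa}\prod_jw_j^{\kappa-1}$.

For $\lambda=-e^{-2i\xi}$ and $z=e^{i\psi}$, the function $-ie^{i\xi}(U+\lambda V)/(U+V)$ is the left side of

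$$\sin\xi+\cos\xi\sum_jw_j\cot\frac{\psi-\theta_j}2=-\prod_j\frac{\sin\frac12(\psi-\vartheta_j)}{\sin\frac12(\psi-\theta_j)} .\tag{23}$$

It has one zero $\vartheta_j$ between each pair of consecutive poles, which gives the right side up to a positive factor. The limit $\psi\to i\infty$ fixes this factor and shows that $\xi$ agrees with the $\xi$ of (20). Thus $U+\lambda V=\prod_j(1-\bar y_jz)$. Conversely, any interlacing set of zeros gives positive residues, so it comes from exactly one pair $(w,\xi)$. The residues give

$$\prod_j(w_j\cos\xi)\propto\Delta(x)^{-2}\prod_{i,j}|x_i-y_j| .$$

To find the Jacobian, let $f_x=\prod_j\sin\frac12(\psi-\theta_j)$ and multiply (23) by $\rho f_x$, where $\rho>0$ is an auxiliary variable. Both sides then lie in an $(N+1)$-dimensional space of trigonometric polynomials. The functions $f_x$ and $f_x\cot\frac12(\psi-\theta_j)$ form a basis of this space, with determinant proportional to $\Delta(x)$.

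From the left side, Lebesgue measure on this space is proportional to $\Delta(x)\rho^N(\cos\xi)^{N-1}d\rho\,d\xi\,dw$. Differentiating the right side gives the corresponding basis built on $y$, and hence $\Delta(y)\rho^Nd\rho\,d\vartheta$. Equating the two, we recover the density of [10]:

$$\Delta(x)^{2\kappa}\prod_jw_j^{\kappa-1}(\cos\xi)^{s-1}\,dw\,d\xi\;\propto\;\Delta(x)\Delta(y)\prod_{i,j}|x_i-y_j|^{\kappa-1}\,d\vartheta .\tag{24}$$

Let $F$ be a polynomial in the Taylor coefficients of $U,V$ and their conjugates. Define $\omega_s(F)$ as the average of $F(e^GU,e^GV)$ over this finite ensemble and over $G$. Equations (20), (21) and (24) show that

$$R|ND\rangle\;\propto\;\int_{-\pi/2}^{\pi/2}d\xi\,(\cos\xi)^{s-1}e^{-i\mu\xi}\;\omega_s\big(|\varphi\rangle\big),\tag{25}$$

with a nonzero constant. It remains to show that $\omega_s$ continues to the average $\mathrm E_s$ in (17).

Assign weight $k$ to a $k$-th Taylor coefficient and to its conjugate. The polynomials of weight at most $h$ form a finite dimensional space. As generators we may use the $A_k$, the coefficients $c_k$ in $(U-V)/(U+V)=1+2\sum_{k\ge1}c_kz^k$, and their conjugates, with $c_{-k}=\bar c_k$. Put $t_k=\sum_j\bar x_j^k$. In the ensemble defining $\omega_s$ we have $A_k=G_k-t_k/k$ and $c_k=\sum_jw_j\bar x_j^k$.

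The weights $w_j$ have a Dirichlet distribution. Using $\kappa(\kappa+1)\cdots(\kappa+m-1)=\sum_{\pi\in S_m}\kappa^{\text{cycles}(\pi)}$, their average gives

$$c_{k_1}\cdots c_{k_r}\;\longrightarrow\;\frac1{s(s+1)\cdots(s+r-1)}\sum_{\pi\in S_r}\;\prod_{\text{cycles }C\text{ of }\pi}\kappa\,t_{k(C)},\tag{26}$$

where $k(C)=\sum_{i\in C}k_i$ and $\kappa t_0=s$.

The average over $x$ follows from the orthogonality of the Jack polynomials $J_\eta$ with parameter $1/\kappa$ [15]. For $N\ge h$ and partitions of size at most $h$, it reads

$$\big\langle J_\eta(x)\,\overline{J_{\eta'}(x)}\big\rangle=(J_\eta,J_{\eta'})\prod_{(i,j)\in\eta}\frac{s+j-1+n(i-1)}{s+j+ni}.\tag{27}$$

Here $(\ ,\ )$ is the Jack scalar product, which is Wick's rule with $\langle t_k\bar t_k\rangle=k/\kappa$. The Jack polynomials are polynomials in the power sums, with coefficients rational in $\kappa$. So (26) and (27) extend $\omega_s(F)$ to a rational function of $n$ and $s$. Fix $h$, and fix $n>0$ outside the finite set where the expansion of power sums in Jack polynomials has poles. Then $\omega_s$ is finite for all $s>0$.

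This extension has two properties. First, as $s\to+\infty$ it tends to evaluation at $U=1$, $V=0$. Indeed, a cycle with $k(C)=0$ has length at least two, so (26) is $O(s^{-r/2})$. The product in (27) tends to 1, so the $A_k$ obey Wick's rule in the limit, with variance $1/(nk)+1/(\kappa k)=0$.

Second, let $\tau_\beta F$ be obtained by making the substitution (9) in $F$ and averaging over $\gamma$ with exponent $\beta$. This operator is rational in $\beta$ and does not raise the weight. We claim that

$$\omega_s=\omega_{s+n}\circ\tau_{s+n}.\tag{28}$$

At $s=N\kappa$ this is immediate. The coefficient $\gamma_0$ has exponent $(N-1)\kappa=s+n$, the remaining $\gamma_j$ form the ensemble with $N-1$ points, and (9) commutes with multiplication by $e^G$. Since (28) holds for all $\kappa>0$ and all large $N$, it holds between rational functions.

For $n,s>0$ we may iterate (28) to get

$$\omega_s(F)=\omega_{s+\Lambda n}(F_\Lambda),\qquad F_\Lambda(U,V)=\mathrm E_s\,F\big((V,U)M_{\Lambda-1}\cdots M_0\big).$$

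The polynomial $F_\Lambda$ has weight at most $h$. Its coefficients stay bounded as $\Lambda\to\infty$, by the bound on the matrix entries noted after (15). By the first property, only its constant term survives the limit. That term is the average of $F$ at cutoff $\Lambda$. Hence $\omega_s(F)=\mathrm E_sF$.

To finish, recall the integral

$$\int_{-\pi/2}^{\pi/2}d\xi\,(\cos\xi)^{s-1}e^{-i\mu\xi}=\frac{2^{1-s}\pi\,\Gamma(s)}{\Gamma\big(\frac{1+s+\mu}2\big)\Gamma\big(\frac{1+s-\mu}2\big)} .\tag{29}$$

Inserting $\lambda^j$ shifts $\mu$ by $2j$, up to a sign, so the normalized average of $\lambda^j$ is rational in $s$ and $\mu$. Divide (17) by its vacuum component. Every remaining component is then a rational function of $\ell,\ell',s,\mu$. By (25), the same function gives the normalized component of $R|ND\rangle$ when $N$ is large.

Any one component of (7) involves only finitely many of these functions, so it is itself rational. For each large $N$ it vanishes on $s=-Nn$, when $n$ is sufficiently negative and $\mu$ is generic. The conic $\ell'^2-\ell^2=4$ is irreducible, so the component vanishes identically. This proves (7) for generic $n>0$, generic $\mu$ and real $s>0$. Continuity in $n$ and holomorphy in $s$ and $\mu$ give the remaining cases, which completes the proof.

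The exactly conformal boundary state is thus

$$\boxed{\;|B,p\rangle=\ell'\int_{-\pi/2}^{\pi/2}d\xi\,(\cos\xi)^{s-1}e^{-i\mu\xi}\;\mathrm E_0\big[Z^s\,|\varphi\rangle\big]\;}\tag{30}$$

with $\varphi$ given by (11) at $\Lambda=\infty$. Each of its components can be computed in finitely many steps from (26), (27) and (29). The vacuum component, or disk amplitude, is

$$\langle p|B,p\rangle=2^{1-s}\pi\ell'\;\frac{\Gamma(s)\,\Gamma(1+s/n)}{\Gamma\big(\frac{1+s+\mu}2\big)\Gamma\big(\frac{1+s-\mu}2\big)} .\tag{31}$$

Up to normalization and a translation of $\phi$, this is the amplitude proposed in [7], where $s$ appears as $-i\sqrt n\,P$. Wherever the Fock module is irreducible under the hairpin currents, (7) fixes the state up to a factor by Schur's lemma. There (30) is the state of [7].

Several comments can be made. The lowest condition (5) can be checked without any continuation. The first Taylor coefficients of $V$ and $U$ are $v_1=-\gamma_0$ and $u_1=\sum_j\bar\gamma_j\gamma_{j+1}$. They are uncorrelated, and a telescoping sum gives $\mathrm E_s|v_1|^2=n\,\mathrm E_s|u_1|^2=1/(s+n+1)$. Equation (5) then reduces to

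$$(s+1)\langle\sin\xi\cos\xi\rangle+i\mu\langle\cos^2\xi\rangle=0,\qquad (s+1)\langle\sin^2\xi\rangle+i\mu\langle\sin\xi\cos\xi\rangle=\langle1\rangle .\tag{32}$$

Both follow by integration by parts against the weight in (29). As a second check, the product (27) vanishes at $s=0$ for every nonempty partition. So $\log A$ is Gaussian under $\mathrm E_0$, as was found in [11].

The state is localized near a curve. The limit of the cutoff loops is taken in the interior of the disk, while the curve (12) recedes. What remains of the constraint is the bound $|X|<\pi\ell'/2$ throughout the disk, together with

$$\phi_0=\ell\log\cos(X_0/\ell')+2Q\log Z^n .\tag{33}$$

By (16), $Z^n$ is a standard exponential variable, independent of $X_0$. At each $X_0$ the brane therefore has a thickness of order $Q$ in $\phi$, instead of filling a half-line.

The flat limit can now be taken rigorously. Let $Q\to0$ at fixed $X_0$. Then $\xi\to0$ and $\lambda\to-1$, and (33) gives $\phi_0\to0$. By (11) and (15), $\phi_k\to0$ and $X_k+i\sqrt{2n}\,\gamma_{k-1}\to0$ in every $L^q$. The variables $\sqrt{2n}\,\gamma_{k-1}$ become independent complex Gaussians of variance $2/k$, and the zero mode measure becomes $dX_0$. So, locally in $X_0$, the state tends to the ordinary D-brane that is Dirichlet in $\phi$ and Neumann in $X$.

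There is a direct relation between (30) and the wave function of [3]. The latter is given there as $\exp(\nu I)$, with

$$I=\oint\frac{d\theta}{2\pi}\,e^{(\phi-\phi_0)/2Q},\qquad \nu=2iQ(p_\phi+iQ).$$

This needs a correction. In the notation of that paper the equations to be solved are $[\mathcal D_m+(p+iQ)x_{-m}]\Phi=0$, where $\mathcal D_m=2iQm^2\partial_m-\sum_{l\ne0,m}l\,x_{l-m}\partial_l$. One integration by parts in $\theta$ gives $\mathcal D_mI=\frac i{2Q}x_{-m}I$, so the solution is $I^\nu$. Even this is formal, since the boundary operator $e^{\phi/2Q}$ has weight $1-n$ rather than 1. That operator is the leading term in the product $S_+S_-$, and $\nu=-s/n$ equals $N$ in (19). Thus $R$ is $I^\nu$ with each exponential split into two factors of weight exactly one, and (30) is its continuation to physical momenta.

We have not constructed boundary operators for this brane or checked their sewing relations. Since (30) comes from a positive measure, one may hope to do so by inserting functions of the loop before removing the cutoff. The supersymmetric hairpin and the effect of a bulk tachyon condensate are also left open.
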